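\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Two bounds for Ramsey's theorem with ordered differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $R(k;q)$ be the least $n$ such that, whatever order is prescribed, every $q$-coloring of the pairs from $\{1,\ldots,n\}$ has a monochromatic clique $a_1<\ldots<a_k$ whose consecutive differences are in that order. Conlon, Fox and Sudakov proved that $R(k;q)\le 2^{k^{20q}}$, which is double exponential in $q$. We show that for fixed $k\ge 3$ and large $q$,
$$R(k;q)\le 2^{q(\log q)^{3^k}}.$$
This is best possible apart from the power of the logarithm, and gives $\log R(k;q)=q^{1+o(1)}$.

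We also show that, for fixed $q$, a bound exponential in $k$ holds whenever the prescribed order has a bounded number of peaks. This is tight up to the constant in the exponent and extends a result of Alon and Spencer on monotone orders.
\end{abstract}

\section{Introduction}

Write $r(k;q)$ for the smallest $n$ such that any $q$-coloring of the edges of $K_n$ has a monochromatic $K_k$. The argument of Erd\H{o}s and Szekeres \cite{ES} gives $r(k;q)\le q^{qk}$. From below, Erd\H{o}s \cite{E} showed that $r(k;2)\ge 2^{k/2}$, and a standard product coloring shows that $r(3;q)>2^q$. Recently, Yang and Mao \cite{YM} proved that $r(k;q)>q^{qk/80}$ for all $k\ge3$ and $q\ge2$. These estimates are the benchmark for any version of Ramsey's theorem in which the clique must have extra structure.

One such version comes from a question of V\"a\"an\"anen in model theory. Given a permutation $\pi$ of $[k-1]=\{1,\ldots,k-1\}$, integers $a_1<\ldots<a_k$ have {\it type} $\pi$ if
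$$a_{\pi(1)+1}-a_{\pi(1)}>a_{\pi(2)+1}-a_{\pi(2)}>\ldots>a_{\pi(k-1)+1}-a_{\pi(k-1)}.$$
Let $R_\pi(k;q)$ be the smallest $n$ such that any $q$-coloring of the complete graph on $[n]$ has a monochromatic clique of type $\pi$, and put $R(k;q)=\max_\pi R_\pi(k;q)$. Clearly $R_\pi(k;q)\ge r(k;q)$.

That these numbers are finite was shown by Alon and, independently, by Erd\H{o}s, Hajnal and Pach \cite{EHP}. Shelah \cite{Sh} obtained the bound $R(k;q)\le 2^{(q(k+1)^3)^{qk}}$, and Conlon, Fox and Sudakov \cite{CFS} improved this to $R(k;q)\le 2^{k^{20q}}$. We study the dependence on each of the two parameters in turn.

\subsection{Many colors}

For fixed $k$, both of the bounds just quoted are at least double exponential in $q$, while $r(k;q)=2^{q^{1+o(1)}}$. Our main result shows that the ordinary Ramsey number gives the right answer.

\begin{theorem}\label{colors}
For every $k\ge3$ and all sufficiently large $q$,
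$$R(k;q)\le 2^{q(\log q)^{3^k}}.$$
Hence $\log R_\pi(k;q)=q^{1+o(1)}$ for every fixed permutation $\pi$ of $[k-1]$.
\end{theorem}

In \cite{CFS} the colors are eliminated one after another, and each elimination raises the parameters to a power. We instead treat all colors in a single process, in which each color can be used only polylogarithmically often. The steps of this process are kept cheap by a positivity argument of Kelley and Meka \cite{KM}, in the form developed for matrices by Kelley, Lovett and Meka \cite{KLM}.

\subsection{Orders with few peaks}

For fixed $q$, Alon conjectured that the growth in $k$ is exponential, and Alon and Spencer proved this for monotone $\pi$ (see \cite{CFS,Sh}). Call $i$ a {\it peak} of $\pi$ if $2\le i\le k-2$ and $\pi$ requires the difference $a_{i+1}-a_i$ to exceed both neighboring differences. We obtain an exponential bound whenever the number of peaks is bounded. Equivalently, the sequence of differences may consist of any bounded number of monotone runs, with their values interleaved in any way.

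\begin{theorem}\label{peaks}
For all $b\ge0$ and $q\ge2$ there is a constant $C=C(b,q)$ such that every permutation $\pi$ of $[k-1]$ with at most $b$ peaks satisfies $R_\pi(k;q)\le 2^{Ck}$.
\end{theorem}

As $R_\pi(k;q)\ge2^{k/2}$, this is sharp apart from the value of $C$. The proof combines dependent random choice, used much as in \cite{CFS}, with a lemma on binary trees due to Pach, Solymosi and Tardos \cite{PST}.

{\bf Organization of the paper.} Section \ref{tree} translates the problem to binary sequences. Theorem \ref{colors} is proved in Section \ref{sec3} and Theorem \ref{peaks} in Section \ref{sec4}. Section \ref{sec5} describes what these results leave undecided. Logarithms are to base $2$, and we have not tried to optimize constants.

\section{Binary sequences}\label{tree}

Order $V=\{0,1\}^L$ lexicographically and call the coordinates $1,\ldots,L$ {\it levels}. For distinct $x,y\in V$, let $\delta(x,y)$ be the first level at which they differ. Identify $x$ with the integer $1+\sum_\ell x_\ell4^{L-\ell}\in[4^L]$. If $x<y$ and $\delta(x,y)=\ell$, the difference of the corresponding integers lies strictly between $\frac23 4^{L-\ell}$ and $\frac43 4^{L-\ell}$. Thus an earlier level always means a larger difference.

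Fix $\pi$. We refer to the pair $(i,i+1)$ as {\it gap} $i$ and to $\pi^{-1}(i)$ as its {\it rank}. To prove that $R_\pi(k;q)\le4^L$, it is enough to find, in every $q$-coloring of the pairs from $V$, a monochromatic clique $x_1<\ldots<x_k$ in which $\delta(x_i,x_{i+1})$ increases strictly with the rank of $i$.

We decompose $[k]$ recursively into {\it segments}. The set $[k]$ is a segment. If a segment $I$ has at least two elements, its {\it top gap} is the gap of least rank inside it, and the {\it rank} of $I$ is the rank of this gap. Cutting $I$ at its top gap gives a left segment $I^-$ and a right segment $I^+$. Segments with one element are {\it trivial}. There are $k-1$ nontrivial segments, and if $I^-$ or $I^+$ is nontrivial, its rank exceeds that of $I$.

Suppose that $J_1<\ldots<J_{k-1}$ are disjoint intervals of levels. A {\it copy} of a segment $I$ in color $c$ is an increasing sequence $(x_i)_{i\in I}$, all of whose pairs have color $c$, such that
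$$\delta(x_i,x_{i+1})\in J_{\pi^{-1}(i)}\qquad\mbox{whenever } i,i+1\in I.$$
This notion involves only those $J_j$ for which $j$ is at least the rank of $I$. Any single vertex is a copy of a trivial segment, and a copy of $[k]$ is a clique of the kind we seek.

Both proofs pass through the levels in order while shrinking a nonempty set $A\subset V$, which starts as $V$. On arrival at level $\ell$, the elements of $A$ agree at all earlier levels. Their values at level $\ell$ divide $A$ into two {\it halves} $A_0$ and $A_1$. The level is {\it balanced} if both halves have size at least $|A|/3$. We then replace $A$ by a nonempty subset $A'$ of one half, and call $\log(|A|/(2|A'|))$ the {\it loss} at this level. At an unbalanced level we always take $A'$ to be the larger half.

\begin{lemma}\label{loss}
At any point in such a process, the number of unbalanced levels so far is at most three times the sum of the losses at the balanced levels so far.
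\end{lemma}
\begin{proof}
After $\ell$ levels, the sum of all losses is $\log(2^{L-\ell}/|A|)\ge0$. An unbalanced level has loss less than $\log(3/4)<-1/3$.
\end{proof}

\section{Many colors}\label{sec3}

We first outline the proof of Theorem \ref{colors}. Suppose that there is no monochromatic clique of type $\pi$. Then, for every color and every choice of $J_1,\ldots,J_{k-1}$, there is no copy of $[k]$. If color $c$ is dense between the halves of $A$ at a level in the interval belonging to the top gap of $I$, we shall turn a statement forbidding $I$ in color $c$ into one forbidding $I^-$ or $I^+$. This cannot go on for ever, as a single vertex cannot be forbidden.

There are two difficulties. The first is that we do not know in advance at which levels color $c$ will be dense. We therefore follow a whole family of choices of intervals. The family is rich enough to fit any large set of levels, but few of its members need attention at any one level. The second is that the copies of $I^-$ may all have very few common neighbors. We handle this by forbidding only copies with many common neighbors in an auxiliary set, and by running a density increment on that set.

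\subsection{Two lemmas}

Let $L=2^d$. The {\it dyadic intervals} are those obtained from $[L]$ by repeated halving. A {\it chain} is a sequence $K_1,\ldots,K_j$ of dyadic intervals of size at least two in which each $K_i$ with $i<j$ lies in the left half of $K_{i+1}$. We write $J_i$ for the right half of $K_i$, so that $J_1<\ldots<J_j$. The first lemma follows from a recursion of Sauer--Shelah type.

\begin{lemma}\label{chain}
Let $W,j\ge1$ be integers and let $Q$ be a subset of a dyadic interval $K$ of size $2^e$. If $|Q|>W(e+1)^j$, there is a chain of length $j$ inside $K$ with $|Q\cap J_i|\ge W$ for all $i$.
\end{lemma}
\begin{proof}
We use induction on $e$, the case $e=0$ being vacuous. If one half of $K$ has more than $We^j$ elements of $Q$, apply the induction hypothesis there. Otherwise each half has more than $W(e+1)^j-We^j\ge We^{j-1}\ge W$ elements. For $j=1$, take $K_1=K$. For $j>1$, find a suitable chain of length $j-1$ in the left half and append $K$.
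\end{proof}

The second lemma is a simple variant of the result from \cite{KLM} on products of spread matrices. The proof follows the method of \cite{KLM,KM}.

\begin{lemma}\label{increment}
Let $A_0,A_1,\Omega$ be nonempty finite sets and let $\rho>0$. Suppose that each $x\in A_0\cup A_1$ has a set $\Gamma(x)\subset\Omega$ of size exactly $\rho|\Omega|$, and that
$$|\Gamma(x)\cap\Gamma(y)|<\rho^2|\Omega|/2$$
for at least a $1/(2q)$ fraction of the pairs $(x,y)\in A_0\times A_1$. Let $r$ be an even integer with $2^r\ge2q$. Then there are $i\in\{0,1\}$ and $z\in A_i$ such that at least $\rho^{8r}|A_i|$ elements $x\in A_i$ satisfy $|\Gamma(x)\cap\Gamma(z)|\ge\frac{21}{20}\rho^2|\Omega|$.
\end{lemma}
\begin{proof}
Let $g_x=\rho^{-1}1_{\Gamma(x)}-1$ and
$$D(x,y)=\mathbb{E}_{\omega\in\Omega}\,g_x(\omega)g_y(\omega)=\frac{|\Gamma(x)\cap\Gamma(y)|}{\rho^2|\Omega|}-1.$$
For $j\ge1$, define $G_{i,j}(\omega_1,\ldots,\omega_j)=\mathbb{E}_{x\in A_i}\,g_x(\omega_1)\cdots g_x(\omega_j)$. Taking inner products with respect to the uniform measure on $\Omega^j$, we have
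$$\mathbb{E}_{A_i\times A_{i'}}D^j=\langle G_{i,j},G_{i',j}\rangle.$$
In particular, all moments of $D$ on $A_i\times A_i$ are nonnegative. The hypothesis gives $\mathbb{E}_{A_0\times A_1}D^r\ge2^{-r}/(2q)\ge4^{-r}$. By the Cauchy--Schwarz inequality, $\mathbb{E}_{A_i\times A_i}D^r\ge4^{-r}$ for some $i$. Expanding and keeping one term, we get
$$\mathbb{E}_{A_i\times A_i}(1+D)^{8r}\ge\binom{8r}{r}4^{-r}\ge2^r.$$
Let $\beta$ be the fraction of pairs in $A_i\times A_i$ with $1+D\ge21/20$. Since $0\le1+D\le1/\rho$ and $(21/20)^8<3/2$, we have $2^r\le(3/2)^r+\beta\rho^{-8r}$. As $r\ge2$, it follows that $\beta\ge\rho^{8r}$. Averaging over the second vertex gives $z$.
\end{proof}

\subsection{Tasks and certificates}

Fix $k\ge3$, a permutation $\pi$ and a $q$-coloring of the pairs from $V$. Put
$$\Lambda=\lceil\log(8q)\rceil,\qquad F=\Lambda^{3^{k-1}},\qquad H=9\Lambda F,$$
and assume that $q$ is large enough for $\Lambda\ge16$.

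A {\it task} $\tau$ consists of a color $c$, a nontrivial segment $I$, of rank $j$ say, and a chain $K_j,\ldots,K_{k-1}$. Its {\it window} is $J_j$. A {\it copy of} $\tau$ is a copy of $I$ in color $c$ with respect to $J_j,\ldots,J_{k-1}$. The two {\it subtasks} of $\tau$ are obtained by replacing $I$ with $I^-$ or $I^+$ and deleting the terms of the chain whose index is below the new rank. The window of a subtask lies entirely after that of $\tau$. If the new segment is trivial, we call the subtask trivial. It has no window, and its copies are the single vertices.

Let $\tau$ be a task or trivial subtask whose segment has $n$ gaps, and let $A\subset V$ be nonempty. A {\it certificate} for $\tau$ on $A$ consists of a nonempty finite set $\Omega$, sets $\Gamma(x)\subset\Omega$ for $x\in A$, an integer $m\ge\Lambda$ with $f:=m^{3^n}\le F$, and an integer $t\ge0$, called the {\it age}. Writing $\Gamma(X)=\bigcap_{x\in X}\Gamma(x)$, we require that
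\begin{itemize}
\item[(a)] $|\Gamma(x)|\ge(21/20)^t2^{-m}|\Omega|$ for every $x\in A$;
\item[(b)] $|\Gamma(X)|<2^{tm-f}|\Omega|$ for every copy $X\subset A$ of $\tau$.
\end{itemize}
We shall use three immediate facts.
\begin{itemize}
\item A certificate on $A$ restricts to one on any nonempty subset of $A$.
\item The age satisfies $t\le15m\le15F$, by (a) and the inequality $(21/20)^{15}>2$.
\item A trivial subtask has no certificate of age $0$, since then $f=m$ and (a) contradicts (b).
\end{itemize}

\begin{lemma}\label{step}
Suppose that $A$ arrives at a balanced level $\ell$ in the window of a task $\tau$, and that the color $c$ of $\tau$ has density at least $1/q$ between $A_0$ and $A_1$. Suppose also that $\tau$ has a certificate of age $t$ on $A$. Then there is a subset $A'$ of one half, with $|A'|\ge2^{-H}|A|$, on which either $\tau$ has a certificate of age $t+1$ or a nontrivial subtask of $\tau$ has a certificate of age $0$.
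\end{lemma}
\begin{proof}
Shrinking the sets $\Gamma(x)$ preserves (b). We may therefore assume that they all have the same size $\rho|\Omega|$, where $\rho\ge(21/20)^t2^{-m}$. Let $r$ be the least even integer with $2^r\ge2q$, so that $r\le\Lambda$.

Suppose first that the hypothesis of Lemma \ref{increment} holds. Take $z$ from that lemma and let $A'$ be the set of elements $x$ which it provides. Then $|A'|\ge2^{-8\Lambda m}|A|/3\ge2^{-H}|A|$. Put $\Omega'=\Gamma(z)$ and $\Gamma'(x)=\Gamma(x)\cap\Gamma(z)$. We have $|\Gamma'(x)|\ge\frac{21}{20}\rho|\Omega'|$ for $x\in A'$, and $|\Omega|\le2^m|\Omega'|$. Thus (a) and (b) hold with the same $m$ and with age $t+1$.

We may now assume that at least $|A_0||A_1|/(2q)$ pairs $(x,y)\in A_0\times A_1$ have color $c$ and satisfy $|\Gamma(x)\cap\Gamma(y)|\ge\rho^2|\Omega|/2$. Let $I$ be the segment of $\tau$, and suppose that $I$, $I^-$ and $I^+$ have $n$, $n^-$ and $n^+$ gaps. Then $n^-+n^+=n-1$. Define
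$$m^-=3m,\qquad f^-=(m^-)^{3^{n^-}},\qquad m^+=f^-+1,\qquad f^+=(m^+)^{3^{n^+}}.$$
With $a=3^{n-1}$ we have $f=m^{3a}$ and $f^+\le(4m)^a$. Since $m\ge16$, both $(4m)^a\le f/16$ and $15m^2\le15f/16$. Hence
\begin{equation}\label{budget}
m^-\le f^-<m^+\le f^+\le f-15m^2\le f-tm\le F.
\end{equation}

Let $\Omega^*=A_1\times\Omega$ and, for $x\in A_0$, let
$$\Gamma^*(x)=\{(y,\omega): xy\mbox{ has color }c\mbox{ and }\omega\in\Gamma(x)\cap\Gamma(y)\}.$$
The average of $|\Gamma^*(x)|/|\Omega^*|$ over $A_0$ is at least $\rho^2/(4q)\ge2\cdot2^{-3m}$, because $2^m\ge8q$. The set
$$U=\{x\in A_0:|\Gamma^*(x)|\ge2^{-m^-}|\Omega^*|\}$$
therefore has size at least $2^{-m^-}|A_0|\ge2^{-H}|A|$. If every copy $X\subset U$ of the left subtask has $|\Gamma^*(X)|<2^{-f^-}|\Omega^*|$, then $(\Omega^*,\Gamma^*,m^-)$ is a certificate of age $0$ for that subtask on $U$, and we take $A'=U$.

Otherwise, fix a copy $X\subset U$ of the left subtask with $|\Gamma^*(X)|\ge2^{-f^-}|\Omega^*|$. For $y\in A_1$, let $\Gamma'(y)=\{\omega:(y,\omega)\in\Gamma^*(X)\}$. The average of $|\Gamma'(y)|/|\Omega|$ is at least $2\cdot2^{-m^+}$, so
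$$A'=\{y\in A_1:|\Gamma'(y)|\ge2^{-m^+}|\Omega|\}$$
has size at least $2^{-m^+}|A_1|\ge2^{-H}|A|$. Each $y\in A'$ has $\Gamma'(y)\neq\emptyset$ and is therefore joined to all of $X$ in color $c$.

Let $Y\subset A'$ be any copy of the right subtask. The last vertex of $X$ and the first vertex of $Y$ first differ at level $\ell$, which is in the window of $\tau$. Hence $X\cup Y$ is a copy of $\tau$ in $A$. As $\Gamma'(Y)\subset\Gamma(X\cup Y)$, condition (b) and (\ref{budget}) give
$$|\Gamma'(Y)|<2^{tm-f}|\Omega|\le2^{-f^+}|\Omega|.$$
So $(\Omega,\Gamma',m^+)$ is a certificate of age $0$ for the right subtask on $A'$. In either case the subtask has a certificate of age $0$, so it is nontrivial.
\end{proof}

\subsection{Proof of Theorem \ref{colors}}

Let $L=2^d$ be the largest power of two with $2L\le q(\log q)^{3^k}$. Suppose, for contradiction, that some $q$-coloring of the pairs from $V$ has no monochromatic clique of type $\pi$.

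The {\it shape} of a task is its segment together with the sizes of the intervals in its chain. There are at most $P=kd^{k-1}$ shapes, and we label them by distinct residues modulo $P$. A level in the window of a task lies in every interval of its chain. Consequently, {\it for a given color, shape and level, there is at most one task whose window contains that level}.

We run the process of Section \ref{tree}. At any time each task is dormant, open or closed, and every open task holds a certificate on the current set $A$. Initially the tasks with segment $[k]$ are open and all others are dormant. The former have no copies at all, so we may give them the certificate in which $|\Omega|=1$, $\Gamma(x)=\Omega$, $m=\Lambda$ and $t=0$.

At a balanced level $\ell$, choose a color $c$ of density at least $1/q$ between the halves and call $\ell$ a {\it $c$-level}. Suppose that it is the $u$th $c$-level. Look for an open task $\tau$ of color $c$ whose shape has label $u \bmod P$ and whose window contains $\ell$. If there is none, pass to the larger half. If there is one, apply Lemma \ref{step} to it and replace $A$ by $A'$. In the first outcome of the lemma, $\tau$ stays open with its new certificate. In the second, we close $\tau$, and the subtask that receives a certificate is opened if it is still dormant. All other open tasks keep their certificates, restricted to the new set.

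Put $W=16PF$. We claim that for each color $c$ there are at most $W(d+1)^{k-1}$ $c$-levels. If not, Lemma \ref{chain} gives a chain $K_1,\ldots,K_{k-1}$ in which every $J_i$ contains at least $W$ $c$-levels. For a nontrivial segment $I$, let $\tau_I$ be the task given by $c$, $I$ and the appropriate final part of this chain.

Suppose that $\tau_I$ is opened before its window begins. The $c$-levels in the window are numbered consecutively, so at least $16F$ of them are assigned to the shape of $\tau_I$. At each of these, $\tau_I$ is treated unless it has already been closed. Its age cannot exceed $15F$, so it is closed within its window. At that moment one of $\tau_{I^-}$ and $\tau_{I^+}$ is a nontrivial task which has been opened, and whose window has not yet begun. Starting from $\tau_{[k]}$ and repeating, we get an infinite strictly decreasing sequence of segments. This is absurd, and the claim follows.

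There are thus at most $qW(d+1)^{k-1}$ balanced levels, each with loss at most $H$. By Lemma \ref{loss},
$$L\le4H\cdot qW(d+1)^{k-1}\le576k\,q\,\Lambda F^2(d+1)^{2k-2}.$$
For large $q$, both $\Lambda$ and $d+1$ are at most $2\log q$. The right-hand side is therefore
$$O_k\!\left(q(\log q)^{2\cdot3^{k-1}+2k-1}\right).$$
Since $2k-1<3^{k-1}$ for $k\ge3$, this contradicts $L>q(\log q)^{3^k}/4$ when $q$ is large. Hence $R_\pi(k;q)\le4^L\le2^{q(\log q)^{3^k}}$ for every $\pi$. The last assertion of the theorem follows from $R_\pi(k;q)\ge r(3;q)>2^q$. \hfill$\Box$

\section{Orders with few peaks}\label{sec4}

If the top gap of a segment is not a peak, one of its two parts is a single vertex. A clique with few peaks is therefore built mostly by attaching single vertices. To prove Theorem \ref{peaks}, we construct a bounded number of branches and attach single vertices to each of them at many levels. Only $O(k)$ vertices are chosen in all, so dependent random choice can join the branches cheaply. An averaging argument then finds enough branches which use the same color at the same levels.

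We need two known lemmas, whose short proofs we include. The first is a form of dependent random choice (compare \cite[Lemma 2.1]{CFS} and see \cite{FS}).

\begin{lemma}\label{drc}
Let $s,t$ be positive integers with $t^2>sL$. Suppose that a bipartite graph between nonempty sets $A_0,A_1$ has density at least $1/q$, and that $|A_0|\le2^L$. Then there is $U\subset A_0$ with $|U|\ge q^{-t}|A_0|/2$ in which every nonempty set of at most $s$ vertices has at least $2^{-t}|A_1|/q$ common neighbors.
\end{lemma}
\begin{proof}
Choose $t$ vertices of $A_1$ independently and uniformly, and consider their common neighborhood. By convexity, its expected size is at least $q^{-t}|A_0|$. The expected number of its nonempty subsets of size at most $s$ with too few common neighbors is at most $2^{sL}(2^{-t}/q)^t\le q^{-t}/2$. Delete a vertex from each such subset and take an outcome in which the remaining set has at least its expected size.
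\end{proof}

Consider the complete binary tree with nodes at depths $0,\ldots,h-1$. The {\it weight} $w(G)$ of a set $G$ of nodes is the sum of $2^{-\mathrm{depth}(\nu)}$ over $\nu\in G$. A {\it skeleton} of height $a$ consists of sets of nodes $N_1,\ldots,N_a$, lying at depths $d_1<\ldots<d_a$, such that $|N_1|=1$ and $N_{j+1}$ is formed by choosing, for each node of $N_j$, one node in its left subtree and one in its right subtree. The {\it signature} of the skeleton is $\{d_1,\ldots,d_a\}$. The next lemma is due to Pach, Solymosi and Tardos \cite{PST}.

\begin{lemma}\label{pst}
The skeletons contained in $G$ have at least $2^{w(G)}$ different signatures, counting the empty one. In particular, if $2^{w(G)}>(h+1)^b$, then $G$ contains a skeleton of height $b+1$.
\end{lemma}
\begin{proof}
We use induction on $h$, starting from the empty tree. Let $\mathcal{S}_0,\mathcal{S}_1$ be the families of signatures in the two subtrees of the root, and let $w_0,w_1$ be the weights of $G$ computed within these subtrees. If the root is not in $G$, there are at least $\max|\mathcal{S}_i|\ge2^{(w_0+w_1)/2}$ signatures. If it is in $G$, every member of $\mathcal{S}_0\cap\mathcal{S}_1$ can also be extended by the root. This gives at least $|\mathcal{S}_0|+|\mathcal{S}_1|\ge2^{1+(w_0+w_1)/2}$ signatures. For the last statement, at most $(h+1)^b$ signatures have size at most $b$.
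\end{proof}

\noindent{\bf Proof of Theorem \ref{peaks}:}
Choose $h$ with $2^{h/(4q^2)}>(h+1)^b$, and let $M$ be the number of skeletons of height $b+1$ in the tree above. Both depend only on $b$ and $q$. Put
$$n=4qMk,\qquad L=hng,\qquad s=2^{h+1}(q+1)n,\qquad t=\lfloor\sqrt{sL}\rfloor+1,$$
where the constant $g=g(b,q)$ is chosen below. Divide the levels into $h$ consecutive {\it stages}, each made up of $n$ consecutive {\it blocks} of $g$ levels. It suffices to find a copy of $[k]$ in any $q$-coloring of the pairs from $V$.

\medskip
{\it The construction.} We run the process of Section \ref{tree}, now allowing it to branch. To {\it idle} is to pass to the larger half at each level. At a balanced level where we are not idling, choose a color $c$ of density at least $1/q$ between the halves and proceed as follows.
\begin{enumerate}
\item If $c$ has not yet been chosen in this block, select a vertex of $A_0$ with at least $|A_1|/q$ neighbors in $A_1$ in color $c$, and pass to these neighbors. The selected vertex is a {\it left tooth} of color $c$.
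\item If $c$ has already been chosen in this block, and fewer than $n/(2q)$ blocks of this stage have been {\it assigned} to $c$, select a {\it right tooth} in the same way with the halves exchanged. Assign the block to $c$ and idle for the rest of the block.
\item If $c$ has already been chosen in this block, and $n/(2q)$ blocks of this stage have been assigned to $c$, then {\it split}. Take $U\subset A_0$ from Lemma \ref{drc}, applied to color $c$. First run the entire remaining process from $U$, and let $X\subset U$ be the set of all vertices that it selects. Then run the remaining process from the set of vertices of $A_1$ joined to all of $X$ in color $c$. Each of the two branches begins by idling for the rest of the stage.
\end{enumerate}
After level $L$, each branch has one vertex left, which we select as its {\it terminal vertex}.

A branch splits at most once in each stage and takes at most $q+1$ teeth in each block. So at most $s$ vertices are selected in all, and Lemma \ref{drc} applies to every set $X$ above. The loss is at most $\log(2q)$ at a tooth, at most $2t\log(2q)$ on either side of a split, and at most $0$ when idling. By Lemma \ref{loss}, the number of unbalanced levels on any branch is at most
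$$3h\big((q+1)n+2t\big)\log(2q)=O_{b,q}(n\sqrt g).$$
If a branch passed through a stage without splitting, at most $n/2$ blocks of that stage would be assigned. Each unassigned block would have at most $q$ balanced levels, so there would be at least $n(g-q)/2$ unbalanced levels. We choose $g=g(b,q)$ large enough to make this impossible.

Thus every branch splits in every stage, and the splits form a complete binary tree with depths $0,\ldots,h-1$. We regard the teeth chosen on a branch during a stage as belonging to the node at which it splits in that stage. For a node $\nu$, let $c(\nu)$ be the color of its split and let $Z(\nu)$ be the set of $n/(2q)$ blocks assigned to $c(\nu)$. These blocks precede the split, and in each of them $\nu$ has both a left and a right tooth of color $c(\nu)$.

\medskip
{\it Aligning the branches.} Choose one block from each stage, uniformly and independently. Call $\nu$ {\it good} if the block chosen from its stage is in $Z(\nu)$. The weight of the good nodes has mean $h/(2q)$ and never exceeds $h$. With probability at least $1/(4q)$ it is therefore at least $h/(4q)$. In that event the good nodes of some one color have weight at least $h/(4q^2)$ and, by Lemma \ref{pst}, contain a skeleton of height $b+1$.

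It follows that there is a fixed skeleton $N_1,\ldots,N_{b+1}$, all of whose nodes have the same color $c$, which consists of good nodes with probability at least $1/(4qM)$. Hence each of the sets
$$Z_j=\bigcap_{\nu\in N_j}Z(\nu)$$
contains at least $n/(4qM)=k$ blocks.

\medskip
{\it Finding the clique.} Say that a gap is in {\it epoch} $j$ if exactly $j-1$ peaks have smaller rank. Then $j\le b+1$, and a peak is the gap of largest rank in its epoch. Give the gaps of epoch $j$ which are not peaks distinct blocks from $Z_j$, in order of rank. Give the peak of epoch $j$, if there is one, the interval of all levels in the same stage that come after the last block of $Z_j$. This interval contains the split level of every node of $N_j$. We have now defined intervals $J_1<\ldots<J_{k-1}$.

Let $I$ be a nontrivial segment whose top gap has epoch $j$ and interval $J$, and let $\nu\in N_j$. We claim that there is a copy of $I$ in color $c$, each of whose vertices is either a tooth of $\nu$ chosen in or after $J$, or is selected after the split at $\nu$ in one of its two subtrees. We use induction on $|I|$.

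Suppose that the top gap is not a peak. Then one part of $I$ is trivial, say $I^-$, the other case being symmetric. Represent $I^-$ by the left tooth of $\nu$ of color $c$ in the block $J$. If $I^+$ is trivial, represent it by a terminal vertex below $\nu$. Otherwise, let $j'\ge j$ be the epoch of its top gap, and apply the induction hypothesis to $I^+$ and a node of $N_{j'}$ equal to or below $\nu$. All the vertices obtained lie in the set to which we passed on choosing the tooth. They are therefore joined to the tooth in color $c$, are larger than it, and first differ from it at a level in $J$. This gives the required copy.

Suppose instead that the top gap is a peak. Then every gap of $I^-$ and $I^+$ is in a later epoch. Using the induction hypothesis, or a terminal vertex for a trivial part, find a copy of $I^-$ in the left subtree of $\nu$ and a copy of $I^+$ in its right subtree. By rule 3, all edges between the two copies have color $c$. They separate at the split level of $\nu$, which is in $J$. This proves the claim.

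Taking $I=[k]$ gives a monochromatic clique of type $\pi$. Hence $R_\pi(k;q)\le4^L=2^{8qMhgk}$. \hfill$\Box$

\section{Further remarks}\label{sec5}

\subsection{The power of the logarithm}

Together with the lower bound in \cite{YM}, Theorem \ref{colors} gives
$$\frac{k}{80}\,q\log q\le\log R(k;q)\le q(\log q)^{3^k}$$
for fixed $k\ge3$ and large $q$. It is natural to ask whether the lower bound has the correct order, that is, whether $R(k;q)=q^{\Theta_k(q)}$. We have not been able to decide this. Our proof loses logarithms in two places. The chains cost a factor of $(\log q)^{O(k)}$. The larger loss is in Lemma \ref{step}, where there may be about $m$ increments, each shrinking $\Omega$ by a factor of up to $2^m$. This is why the parameter $m$ is raised to a power at every gap.

\subsection{Growing both parameters}

Theorem \ref{colors} has the right exponent of $q$ for every fixed order, and Theorem \ref{peaks} has the right dependence on $k$ when the numbers of peaks and colors are bounded. Neither theorem improves the bound of \cite{CFS} when $q$ is fixed and $\pi$ is an arbitrary long permutation. It would be interesting to know whether a single bound of the form $\log R(k;q)\le k^{O(1)}q(\log q)^{O(1)}$ holds with absolute constants in the exponents.

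\begin{thebibliography}{99}

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Two extensions of Ramsey's theorem, {\it Duke Math. J.} {\bf 162} (2013), 2903--2927.

\bibitem{E} P. Erd\H{o}s, Some remarks on the theory of graphs, {\it Bull. Amer. Math. Soc.} {\bf 53} (1947), 292--294.

\bibitem{EHP} P. Erd\H{o}s, A. Hajnal and J. Pach, On a metric generalization of Ramsey's theorem, {\it Israel J. Math.} {\bf 102} (1997), 283--295.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, {\it Compositio Math.} {\bf 2} (1935), 463--470.

\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, {\it Random Structures Algorithms} {\bf 38} (2011), 68--99.

\bibitem{KLM} Z. Kelley, S. Lovett and R. Meka, Explicit separations between randomized and deterministic Number-on-Forehead communication, arXiv:2308.12451.

\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, {\it Proc. 64th IEEE Symposium on Foundations of Computer Science} (2023).

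\bibitem{PST} J. Pach, J. Solymosi and G. Tardos, Remarks on a Ramsey theory for trees, {\it Combinatorica} {\bf 32} (2012), 473--482.

\bibitem{Sh} S. Shelah, A finite partition theorem with double exponential bound, in {\it The Mathematics of Paul Erd\H{o}s II}, 2nd ed., Springer, 2013, 237--244.

\bibitem{YM} G. Yang and Y. Mao, The logarithm of the multicolour Ramsey number $R_r(k)$ has order of magnitude $rk\log r$, arXiv:2612.46683.

\end{thebibliography}

\end{document}
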